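\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{A Short Proof of the Uniform Lipschitz Property\\ of Convex B-spline Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives an elementary proof of the theorem of Wang and Shen that the
coefficients of a convex regression spline are Lipschitz in the
$\ell_\infty$-norm, with a constant determined by the spline degree alone. On
each face of the constraint cone, we compare the Gram matrix of the problem
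with the Gram matrix of discrete hat functions. The two differ by a bounded
matrix, and the resolvent identity then yields the theorem. The proof covers
every degree, and every number of knots for which the design has full rank.
It also closes a gap in the argument of the original preprint.

\medskip\noindent
{\it AMS subject classifications.} Primary 62G08; secondary 41A15.

\noindent
{\it Keywords.} B-splines, banded matrix, convex regression, uniform Lipschitz property.
\end{abstract}

\section{Introduction}

Suppose that an unknown convex function $f:[0,1]\to\R$ is observed through
\begin{equation}\label{eq:model}
 y_i=f(x_i)+\sigma\epsilon_i,\qquad x_i=i/n,\qquad i=1,\ldots,n,
\end{equation}
with independent $N(0,1)$ errors $\epsilon_i$. Least squares over all convex
functions goes back to Hildreth \cite{Hildreth}; see \cite{GJW} for its limit
theory and \cite{Meyer} for smooth alternatives based on splines. Wang and Shen
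\cite{WS12,WS13} fit a spline whose B-spline coefficients have nonnegative
second differences. Their analysis rests on the \emph{uniform Lipschitz
property} \cite[Theorem~3.1]{WS12}: for any fixed degree $p$, the fitted
coefficients are an $\ell_\infty$-Lipschitz function of the weighted data,
with a constant that does not grow with the number of knots.

The argument in \cite{WS12} parametrizes the faces of the constraint cone
through complementarity conditions, computes a Gram matrix case by case, and
applies Demko's theorem \cite{Demko} on inverses of band matrices. The last
step has a gap, which is explained in Section~\ref{sec:discussion}. (Our
comments and theorem numbers refer to the preprint \cite{WS12}; we have not
examined the proof in the journal version \cite{WS13}.) Lebair, Shen and Wang
\cite{LSW} obtained the property for a penalized convex spline by entrywise
diagonal dominance estimates, with many design points per knot. Lebair and
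Shen \cite{LS15} treated derivative constraints of any order $m$ and unequal
spacings, for large $n$; see also \cite{LS18}. They rely on Shadrin's solution
of de Boor's conjecture \cite{Shadrin,Golitschek} and a sequence of
approximation arguments. Their splines have degree $m-1$, so the convex case
of their theorem concerns $p=1$.

The present note proves the theorem of \cite{WS12} for all $p$, assuming only
linear algebra and the textbook properties of B-splines. Its contributions are
as follows.

\begin{enumerate}
\item The theorem is reduced to three short matrix estimates
(Lemmas~\ref{lem:T}--\ref{lem:diff}). The new ingredient is the third one,
together with the identity that combines them. Away from the boundary the
B-spline Gram matrix fixes affine sequences. On a piecewise affine sequence it
therefore acts as the identity, except at boundedly many indices near each
node.
\item An example shows that bandedness and eigenvalue bounds, the only
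properties of the Gram matrix used in the proof in \cite{WS12}, are not enough
to imply the theorem.
\end{enumerate}

The first two estimates use classical ideas. Lemma~\ref{lem:T} is a discrete
form of Ciesielski's bound for the projection onto linear splines
\cite{Ciesielski}; the hat basis and its diagonal dominance also appear in
\cite{WS12}. Lemma~\ref{lem:A} combines the rescaling of \cite{DDW,deBoor76}
with the polynomial approximation argument of \cite{DMS}. Perturbations of
spline Gram matrices are also used in \cite{LS15,KP}. They are required to be
small there, while ours only has to be bounded.

Section~\ref{sec:form} defines the estimator, and Section~\ref{sec:main} states
the theorem with an application to the sup-norm risk.
Section~\ref{sec:discussion} contains the example. All remaining proofs are in
Sections~\ref{sec:proof2}--\ref{sec:proofrate}.

\section{Formulation and Optimality Conditions}\label{sec:form}

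Fix a degree $p\ge0$. Let $K=K_n\ge p+1$ be such that $M:=n/K$ is an integer,
and put $N:=K+p$. Let $B_1,\ldots,B_N$ be the B-splines of degree $p$ on
$[0,1]$ with breakpoints $k/K$. The knot sequence may either continue with equal
spacing beyond $[0,1]$ (the \emph{uniform} basis) or repeat the end points
(the \emph{clamped} basis); both conventions are covered. For $p=0$, $B_k$ is
the indicator of the cell $((k-1)/K,k/K]$. Set
\[
 X:=[B_k(x_i)]_{i,k},\qquad \Lambda:=X^TX/\beta_n,\qquad \bar y:=X^Ty/\beta_n,
\]
where $\beta_n$ is the common value of $\sum_iB_k(x_i)^2$ for $p<k\le K$. As in
\cite{WS12}, $\Lambda$ is taken to be positive definite. This is automatic if
$M\ge p+1$, and no further relation between $n$ and $K$ is assumed. Define
\begin{gather*}
 \Omega:=\{b\in\R^N:\ b_i-2b_{i+1}+b_{i+2}\ge0,\ 1\le i\le N-2\},\\
 \hat b(u):=\arg\min_{b\in\Omega}\ \tfrac12b^T\Lambda b-b^Tu,\qquad u\in\R^N.
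\end{gather*}
The estimator of $f$ is $\hat f:=\sum_k\hat b_k(\bar y)B_k$.

For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum. A matrix is
\emph{$q$-banded} if its $(i,k)$ entry vanishes for $|i-k|>q$. The symbol
$\preceq$ denotes the positive semidefinite order.

\subsection{Piecewise Linear Formulation}

For $\alpha\subseteq\{1,\ldots,N-2\}$, let $V_\alpha$ be the space of
$b\in\R^N$ with $b_i-2b_{i+1}+b_{i+2}=0$ for all $i\in\alpha$. The elements
$1=t_1<\cdots<t_\ell=N$ of $\{1,\ldots,N\}\setminus(\alpha+1)$ are called
\emph{nodes}. Thus $V_\alpha$ consists of the vectors that are affine on each
interval $[t_j,t_{j+1}]$. It has a basis of \emph{hats}
$\varphi_1,\ldots,\varphi_\ell$, where $\varphi_j\in V_\alpha$ equals $1$ at
$t_j$ and $0$ at the other nodes. Let $F_\alpha$ be the $\ell\times N$ matrix
with these rows, and let
\[
 G_\alpha:=F_\alpha^T(F_\alpha\Lambda F_\alpha^T)^{-1}F_\alpha .
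\]
Then $G_\alpha u$ is the unique $b\in V_\alpha$ with $\Lambda b-u\perp V_\alpha$.
These are the matrices of \cite[Proposition~2.1]{WS12}.

\begin{proposition}\label{prop:pl}
The map $\hat b$ is continuous, and for each $u$ there is an $\alpha$ such that
$\hat b(u)=G_\alpha u$.
\end{proposition}

\section{Main Results}\label{sec:main}

The following is Theorem~3.1 of \cite{WS12}.

\begin{theorem}\label{thm:main}
For each $p\ge 0$ there is a constant $c_{\infty,p}$, depending only on $p$,
such that for all $n$ and $K$ as in Section~\ref{sec:form},
\begin{itemize}
\item[(1)] $\|F_\alpha^T(F_\alpha\Lambda F_\alpha^T)^{-1}F_\alpha\|_\infty\le c_{\infty,p}$
for every $\alpha$;
\item[(2)] $\|\hat b(u)-\hat b(v)\|_\infty\le c_{\infty,p}\|u-v\|_\infty$ for all
$u,v\in\R^N$.
\end{itemize}
\end{theorem}

The proof uses three properties of the symmetric matrix $\Gamma:=X^TX/M$, a
multiple of $\Lambda$. For an integer $q\ge1$ and a number $\mu>0$, they read:
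\begin{itemize}
\item[(C1)] $\Gamma$ is $q$-banded and $\|\Gamma\|_\infty\le q$;
\item[(C2)] $\Gamma\succeq\mu I$;
\item[(C3)] $(\Gamma v)_i=v_i$ whenever $q<i\le N-q$ and $v$ is affine on $[i-q,i+q]$.
\end{itemize}
Given $\alpha$, write $F:=F_\alpha$, let $\eta_j$ be the $j$th row sum of $F$,
and set
\begin{equation}\label{eq:ATW}
 A:=F\Gamma F^T,\qquad T:=FF^T,\qquad W:=\mathrm{diag}(\eta_1,\ldots,\eta_\ell).
\end{equation}
The entries of $A$ and $T$ can be as large as the gaps between nodes. We show
that $T^{-1}F$, $A^{-1}$ and $T-A$ are nevertheless bounded in terms of $q$ and
$\mu$. Statement (1) then follows from the resolvent identity
\begin{equation}\label{eq:key}
 A^{-1}F=\big[I+A^{-1}(T-A)\big]\,T^{-1}F .
\end{equation}

\subsection{Optimal Rate of Convergence}

For $1<r\le2$, let $\mathcal C_H(r,L)$ be the class of convex functions on
$[0,1]$ with $|f'(x)-f'(z)|\le L|x-z|^{r-1}$. Let $\mathcal C_H(1,L)$ be the
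class of convex $L$-Lipschitz functions.

\begin{corollary}\label{cor:rate}
Let $p=1$, $M\ge2$ and $1\le r\le2$. There is an absolute constant $C$ such that
\[
 \sup_{f\in\mathcal C_H(r,L)}\mathbb E\|\hat f-f\|_\infty
 \le C\Big(LK^{-r}+\sigma\sqrt{K\log n/n}\Big).
\]
\end{corollary}

If $K$ is of order $(L/\sigma)^{2/(2r+1)}(n/\log n)^{1/(2r+1)}$, the bound is of
order $L^{1/(2r+1)}(\sigma^2\log n/n)^{r/(2r+1)}$. This is the rate in
\cite[Theorem~3.2(1)]{WS12}.

\section{Discussion}\label{sec:discussion}

The proof of \cite[Proposition~6.3]{WS12} treats $H=W^{-1}F\Lambda F^T$ as a
symmetric matrix, and bounds the spectral norm of $H^{-1}$ by means of the
eigenvalues of $H$. In general $H$ is only similar to a symmetric matrix,
through $W^{1/2}$, whose condition number is unbounded. The next example shows
that some information beyond (C1) and (C2) is needed to complete the argument.

\begin{example}
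Fix $\ell\ge2$, and take nodes with $t_{j+1}-t_j=m^j$ for a large integer $m$.
Let $\Gamma$ be diagonal, with entries $1$ on the first half of each
$[t_j,t_{j+1})$ and $9$ elsewhere. Then (C1) and (C2) hold with $q=9$ and
$\mu=1$. The matrix $W^{-1}A$ is tridiagonal and nonnegative, with row sums at
most $9$. Let $\omega=1$ on $[0,\frac12)$ and $\omega=9$ on $[\frac12,1]$. As
$m\to\infty$, the subdiagonal, diagonal and superdiagonal entries in any row
$j<\ell$ converge to
\[
 0,\qquad 2\int_0^1\omega(t)(1-t)^2\,dt=\frac43,\qquad
 2\int_0^1\omega(t)\,t(1-t)\,dt=\frac53 .
\]
For $z_j:=(-4/5)^{j-1}$, all entries of $W^{-1}Az$ but the last therefore tend to
zero. Hence $\|W^{-1}Az\|_\infty\le9(4/5)^{\ell-2}$ for large $m$. By
Lemma~\ref{lem:T} below, $u:=F^TT^{-1}Az$ satisfies
$\|u\|_\infty\le27(4/5)^{\ell-2}$. On the other hand, $F^TA^{-1}Fu=F^Tz$ has norm
$1$. So $\|F^TA^{-1}F\|_\infty\ge(5/4)^{\ell-2}/27$, which is unbounded in $\ell$.
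\end{example}

Condition (C3) supplies the missing information. It comes from the equal spacing
of the knots and design points, so our proof does not replace \cite{LS15} for
unequal spacings or higher order constraints. Apart from
Corollary~\ref{cor:rate}, we do not revisit the statistical applications in
\cite{WS12}.

\section{Proof for Section~\ref{sec:form}}\label{sec:proof2}

\begin{proof}[Proof of Proposition~\ref{prop:pl}]
The vector $\hat b(u)$ is the projection of $\Lambda^{-1}u$ onto the closed convex
set $\Omega$ in the norm $(b^T\Lambda b)^{1/2}$, so it is continuous in $u$. Let
$\alpha$ be the set of constraints active at $\hat b(u)$. Then
$\hat b(u)\in V_\alpha$, and $\hat b(u)+\varepsilon v\in\Omega$ for
$v\in V_\alpha$ and all small $|\varepsilon|$. Differentiating the objective at
$\varepsilon=0$ gives $\Lambda\hat b(u)-u\perp V_\alpha$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

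The case $N=1$ is trivial, so assume $N\ge2$. In the first three lemmas,
$\Gamma$ is any symmetric matrix satisfying (C1)--(C3), and the notation is that of
(\ref{eq:ATW}). The hats are nonnegative and sum to one, and $\varphi_j(t_j)=1$.
Hence
\begin{equation}\label{eq:basic}
 \|F^T\|_\infty=1,\qquad \|W^{-1}F\|_\infty=1,\qquad \eta_j\ge1 .
\end{equation}

\begin{lemma}\label{lem:T}
We have $\frac13W\preceq T\preceq W$ and $\|T^{-1}W\|_\infty\le3$. In particular,
$\|T^{-1}F\|_\infty\le3$.
\end{lemma}

\begin{proof}
Put $h_j:=t_{j+1}-t_j$ and $h_0=h_\ell:=1$. Summing the entries of $\varphi_j$,
and then their squares, gives
\[
 \eta_j=\frac{h_{j-1}+h_j}2,\qquad
 T_{jj}=\frac{h_{j-1}+h_j}3+\frac1{6h_{j-1}}+\frac1{6h_j}\ \ge\ \frac23\,\eta_j .
\]
Since $T\mathbf 1=F\mathbf 1$, the nonnegative matrix $W^{-1}T$ has row sums $1$.
Its diagonal entries are at least $2/3$, so $\|I-W^{-1}T\|_\infty\le2/3$ and
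$\|T^{-1}W\|_\infty\le3$. It also follows that the eigenvalues of the symmetric
matrix $W^{-1/2}TW^{-1/2}$, which is similar to $W^{-1}T$, lie in $[1/3,1]$. The
last assertion follows from (\ref{eq:basic}).
\end{proof}

\begin{lemma}\label{lem:A}
$\|A^{-1}\|_\infty\le18q^2/\mu^2$.
\end{lemma}

\begin{proof}
For $k\ge j+2$, the supports of $\varphi_j$ and $\varphi_k$ are at distance at
least $t_{k-1}-t_{j+1}+2\ge k-j$. So $A$ is $q$-banded, and so is
$S:=W^{-1/2}AW^{-1/2}$. From $\mu I\preceq\Gamma\preceq qI$ and
Lemma~\ref{lem:T}, the spectrum of $S$ lies in $[\mu/3,q]$. Put
$\theta:=1-\mu/(3q)$. The matrix $(I-S/q)^m$ is $mq$-banded, and its entries are
bounded by its spectral norm, which is at most $\theta^m$. The Neumann series
$S^{-1}=q^{-1}\sum_{m\ge0}(I-S/q)^m$ now gives
\[
 \|S^{-1}\|_\infty\le\frac1q\sum_{m\ge0}(2mq+1)\theta^m
 \le\frac2{(1-\theta)^2}=\frac{18q^2}{\mu^2}.
\]
Finally, $A^{-1}=W^{-1/2}S^{-1}W^{-1/2}$, and $\|W^{-1/2}\|_\infty\le1$ by
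(\ref{eq:basic}).
\end{proof}

\begin{lemma}\label{lem:diff}
$\|T-A\|_\infty\le4q(q+1)$.
\end{lemma}

\begin{proof}
Let $\|z\|_\infty\le1$ and $w:=(I-\Gamma)F^Tz$, so that $(T-A)z=Fw$ and
$\|w\|_\infty\le q+1$. The vector $F^Tz$ is affine on each $[t_j,t_{j+1}]$. By
(C3), $w_i=0$ for $t_j+q\le i\le t_{j+1}-q$. Thus $w$ has at most $2q$ nonzero
entries in each of these intervals, whatever its length. A row of $F$ has entries
in $[0,1]$ and is supported in at most two of the intervals. Hence
$\|Fw\|_\infty\le4q(q+1)$.
\end{proof}

It remains to check the three conditions for splines. For large $M$, (C2) is well
known \cite[Lemma~6.2]{ZSW}. We include a proof that applies to all $M$.

\begin{lemma}\label{lem:gram}
If $\Gamma=X^TX/M$ is nonsingular, it satisfies {\rm(C1)--(C3)} with $q=2p+1$ and
with $\mu>0$ depending only on $p$. Moreover, $\beta_n\le M$.
\end{lemma}

\begin{proof}
We use the following standard facts \cite{deBoor01}. On $(0,1]$ the $B_k$ are
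nonnegative and sum to one. On the cell $((k-1)/K,k/K]$, the functions
$B_k,\ldots,B_{k+p}$ form a basis of the polynomials of degree at most $p$, and
the others vanish. Finally, $B_k(x)=B(Kx-k+p+1)$ for all $k$ in the uniform basis,
and for $p<k\le K$ in the clamped basis. Here $B$ is the cardinal B-spline, which
vanishes outside $(0,p+1]$ and satisfies $\sum_{d\in\Z}B(x+d)=1$. In particular
$\sum_{i\in\Z}B(i/M)=M$, and so $\beta_n=\sum_{i\in\Z}B(i/M)^2\le M$.

(C1) The matrix $\Gamma$ is nonnegative and $p$-banded. Its $k$th row sum is
$M^{-1}\sum_iB_k(x_i)\le p+1$, because $B_k$ is nonzero on at most $p+1$ cells.

(C3) For $p<j,k\le K$ we have $\Gamma_{jk}=\gamma_{j-k}$, where
\[
 \gamma_d:=\frac1M\sum_{i\in\Z}B(i/M)\,B(i/M+d),\qquad
 \gamma_{-d}=\gamma_d,\qquad \sum_{|d|\le p}\gamma_d=1 .
\]
If $q<j\le N-q$, then $[j-p,j+p]\subset(p,K]$. Hence
$(\Gamma v)_j=\sum_{|d|\le p}\gamma_dv_{j+d}$, which equals $v_j$ when $v$ is affine
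on $[j-p,j+p]$.

(C2) First take the uniform basis, and write $\Gamma=\Gamma(K,M)$, allowing any
$K\ge1$. Given $M$, let $K_M$ be the least $K$ for which $\Gamma(K,M)$ is
nonsingular; values of $M$ with no such $K$ are irrelevant. Let $\mu_M>0$ be the
least eigenvalue of $\Gamma(K_M,M)$. For $K\ge K_M$, consider
\[
 b^T\Gamma(K,M)\,b=\frac1M\sum_{i=1}^n\Big(\sum_kb_kB_k(x_i)\Big)^2 .
\]
By translation invariance, any window of $K_M$ consecutive cells contributes at
least $\mu_M\sum b_k^2$, the sum being over the $B_k$ that do not vanish
identically on the window. Each cell lies in at most $K_M$ windows, and each $k$
occurs for some window. Summing over the windows gives
$\Gamma(K,M)\succeq(\mu_M/K_M)I$.

For $M\ge p+1$ we have $K_M=1$, since a nonzero polynomial of degree at most $p$
has at most $p$ zeros. As $M\to\infty$, $\Gamma(1,M)$ converges to the $L_2[0,1]$
Gram matrix of a basis of these polynomials, which is positive definite. Therefore
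$\inf_M\mu_M/K_M>0$.

Now compare the two bases for $K\ge p+1$. In both, the first $p$ functions span the
splines vanishing on $[p/K,1]$, and the last $p$ span those vanishing on
$[0,1-p/K]$. The remaining functions are the same. The change of basis is thus the
identity except for two invertible $p\times p$ corner blocks, and rescaling $x$ by
$K$ shows that these blocks do not depend on $K$. So the least eigenvalues for the
two bases agree up to a factor bounded in terms of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) We have $G_\alpha=(\beta_n/M)F^TA^{-1}F$ with $\beta_n/M\le1$ and
$\|F^T\|_\infty=1$. By (\ref{eq:key}) and Lemmas~\ref{lem:T}--\ref{lem:gram},
\[
 \|G_\alpha\|_\infty
 \le\big(1+\|A^{-1}\|_\infty\|T-A\|_\infty\big)\|T^{-1}F\|_\infty
 \le3\Big(1+\frac{72q^3(q+1)}{\mu^2}\Big)=:c_{\infty,p}.
\]

(2) Put $u_t:=v+t(u-v)$ for $0\le t\le1$. There are finitely many affine maps
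$t\mapsto G_\alpha u_t$, and two distinct ones agree for at most one $t$. These
crossing points cut $[0,1]$ into finitely many intervals. By
Proposition~\ref{prop:pl} and connectedness, $t\mapsto\hat b(u_t)$ coincides with a
single one of the affine maps on each interval. By (1), its increment over an
interval of length $\delta$ has norm at most $c_{\infty,p}\,\delta\,\|u-v\|_\infty$.
Adding the increments proves (2).
\end{proof}

\section{Proof of Corollary~\ref{cor:rate}}\label{sec:proofrate}

Let $b_k:=f((k-1)/K)$, so that $s:=\sum_kb_kB_k$ is the piecewise linear
interpolant of $f$. The Lipschitz condition (for $r=1$) or the mean value theorem
(for $r>1$) gives $\|s-f\|_\infty\le LK^{-r}$. Convexity gives $b\in\Omega$, and
hence $\hat b(\Lambda b)=b$. By Theorem~\ref{thm:main},
\[
 \|\hat f-s\|_\infty\le\|\hat b(\bar y)-\hat b(\Lambda b)\|_\infty
 \le c_{\infty,1}\,\beta_n^{-1}\|X^T(y-Xb)\|_\infty .
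\]
Each column of $X$ has at most $2M$ nonzero entries, all in $[0,1]$. An interior
column sums to $M$, so $\beta_n\ge M/2$ by the Cauchy--Schwarz inequality.
Substituting (\ref{eq:model}), we get
\[
 \beta_n^{-1}\|X^T(y-Xb)\|_\infty\le4LK^{-r}+\sigma\beta_n^{-1}\|X^T\epsilon\|_\infty .
\]
The last term is the largest modulus of $K+1$ centered normal variables with
variances at most $8\sigma^2/M$. Its expectation is at most
$4\sigma\sqrt{\log(2K+2)/M}$. Since $M=n/K$ and $2K+2\le n^2$, the corollary
follows. \qed

\end{document}
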